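\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarkintro}{Remark}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CAT}{CAT(0)}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\FA}{(FA)}
\DeclareMathOperator{\FB}{(FB)}

\begin{document}
\renewcommand{\proofname}{{\bf Proof}}

\title[The fixed point theorem for measurable actions on buildings]{An elementary proof of the fixed point theorem for measurable actions on buildings}
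\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Marquis' theorem that an almost connected locally compact group of finite abelian width, acting measurably on a building of finite rank, stabilises a spherical residue. The proof rests on a bound for the distance to a fixed point set which does not depend on the number of isometries involved. It uses no boundary theory, random walks or harmonic maps, and it shows that the hypothesis on the width can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Serre's property $\FA$ asks for a fixed point in actions on trees. In \cite{Mar15}, Marquis introduced a counterpart for buildings: a locally compact group $G$ has {\bf property $\FB$} if, whenever it acts measurably on a building of finite rank, it leaves some spherical residue invariant. An action is called {\bf measurable} when each spherical residue has a Haar measurable stabiliser. The purpose of this note is to simplify the proof of his main result.

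\begin{thmintro}[Marquis]\label{thm A}
Every almost connected locally compact group of finite abelian width has property $\FB$.
\end{thmintro}

Here {\bf almost connected} means that $G/G^0$ is compact, and {\bf finite abelian width} means that $G=A_1\cdots A_N$ for some abelian subgroups $A_i$. Our argument also gives the following statement, which is Conjecture~1 of \cite{Mar15}.

\begin{thmintro}\label{thm B}
Property $\FB$ holds for all almost connected locally compact groups.
\end{thmintro}

As in \cite{Mar15}, the aim is to cover the group by countably many stabilisers. One of them then has positive measure, and hence finite index. Marquis constructs such a cover for compact abelian groups and for $\RR$. He finds a fixed point at infinity by a theorem of Caprace and Lytchak \cite{CL10}, and then argues by induction using the transversal buildings, combinatorial bordification and sectors of Caprace and L\'ecureux \cite{CL11}. Group extensions require a second pass through this argument, for a strengthened form of $\FB$.

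We obtain the cover from convexity alone. If a set of automorphisms has a fixed point, and each of them moves $x$ by at most $r\geq 1$, then it has a fixed point within distance $Cr$ of $x$, where $C$ depends only on the building. Hence, if all finite subsets of a group have fixed points, the elements moving $x$ by at most $r$ generate a bounded subgroup. These subgroups, for $r=1,2,\dots$, form the cover.

It remains to find fixed points for finite subsets. For commuting elliptic elements this is immediate, and for Borel stabilisers Theorem~\ref{thm A} is thereby proved within Section~\ref{section FB}, without even the solution to Hilbert's fifth problem. For the full statement (see Remark~\ref{rk measurable}) we prove the following in Section~\ref{section elliptic}. An action is {\bf locally elliptic} if every element is {\bf elliptic}, that is, fixes a point of the Davis realization.

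\begin{thmintro}\label{thm C}
A locally elliptic action of a finitely generated group on a building has a fixed point in the Davis realization.
\end{thmintro}

Cases of Theorem~\ref{thm C} were obtained in \cite{LV20} and \cite{SST}, among others. The closest earlier work is that of Schillewaert \cite{Sch26}, who proves the same conclusion on any complete finite-dimensional $\CAT$ space where the distance to the fixed set of an elliptic element is uniformly controlled by its displacement. Up to checking that condition, Theorem~\ref{thm C} is a case of his result, and it is the proof that we contribute. His proof builds on \cite{HIJKW26} and on Izeki's theorem on random walks of zero drift \cite{Ize23}, which relies on harmonic maps. We measure the largest displacement of a word of length $n$ instead of the average one. Izeki's theorem is then replaced by the remark that a geodesic can be prolonged through the centre of a Euclidean ball, and invariant flats need no separate treatment.

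\begin{remarkintro}\label{rk measurable}
Following \cite{Mar15}, we understand measurability with respect to the \emph{completed} Haar measure. This notion does not pass to closed subgroups: if $V<\RR$ is not measurable, then $V\times\{0\}$ is still measurable in $\RR^2$. Restricting a measurable action to abelian subgroups, as is done in \cite{Mar15} and at the end of Section~\ref{section FB}, is harmless for Borel stabilisers, but needs justification in general. Our proof of Theorem~\ref{thm B} uses measurability only once, in $G$ itself, and so gives Theorem~\ref{thm A} as stated.
\end{remarkintro}

\subsection*{Conventions}
Buildings have finite rank, their automorphisms preserve types, and groups act on them by such automorphisms. Topological groups are Hausdorff. An action is not assumed to be measurable unless we say so.

\section{Property $\FB$ and bounded displacement}\label{section FB}

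\subsection*{The Davis realization}
Let $\Delta$ be a building of type $(W,I)$. Its Davis realization $X$ is the simplicial complex of chains of spherical residues. In particular $\dim X\leq |I|$, and the vertices of a simplex have distinct types, so that a group fixing a point of $X$ stabilises a spherical residue. By \cite{Dav98} (see also \cite[Ch.~12]{AB08}), $X$ carries an invariant complete $\CAT$ metric. It is piecewise Euclidean, with convex simplices of finitely many shapes, and apartments are isometrically embedded.

We use the basic facts on convexity and projections from \cite[II.1--II.2]{BH99}, including the Bruhat--Tits theorem that a group with a bounded orbit fixes a point. If $(p_t)_{0\leq t\leq 1}$ is a geodesic segment and $z$ is any point, then
\begin{equation}\label{eq CAT}
d(z,p_t)^2\leq (1-t)\,d(z,p_0)^2+t\,d(z,p_1)^2-t(1-t)\,d(p_0,p_1)^2 .
\end{equation}
The common fixed points of a set $S$ of automorphisms form a closed convex set, denoted $X^S$. For a vertex $v$, let $\beta_v\colon X\to[0,1]$ be the barycentric coordinate at $v$. As there are finitely many shapes, the functions $\beta_v$ have a common Lipschitz constant $\Lambda>0$.

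\subsection*{The distance to a fixed point set}
For a single isometry of a Euclidean building, estimates like (2) below go back to Parreau \cite{Par00}; see also \cite{RC15,Sch26}. What matters here is that the constant does not depend on $S$.

\begin{lemma}\label{lemma gap}
There are constants $\eps>0$ and $C\geq1$ such that the following hold for all $x\in X$.
\begin{itemize}
\item[(1)] The automorphisms $g$ with $d(x,gx)<\eps$ all fix one vertex of a simplex containing $x$.
\item[(2)] Let $S$ be a set of automorphisms with $X^S\neq\varnothing$, and let $r\geq1$. If $d(x,sx)\leq r$ for all $s\in S$, then $d(x,X^S)\leq Cr$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $n=1+\dim X$ and $\eps=1/(n\Lambda)$, and choose $v$ with $\beta_v(x)\geq 1/n$. If $d(x,gx)<\eps$, then both $\beta_v$ and $\beta_{gv}$ are positive at $gx$. So $v$ and $gv$ belong to one simplex. Having the same type, they are equal. This proves (1).

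Let $R\geq 1$ exceed the diameter of every simplex. Let $p$ be the projection of $x$ on $X^S$, and suppose that $t=d(x,p)>R$. The point $y\in[p,x]$ with $d(p,y)=R$ is at distance $R$ from $X^S$, and $d(y,sy)\leq Rr/t$ for all $s\in S$ by convexity. Applying (1) at $y$, we get $Rr/t\geq\eps$. Thus (2) holds with $C=\max(R,R/\eps)$.
\end{proof}

\begin{lemma}\label{lemma cover}
Let a group $H$ act on $\Delta$ so that each finite subset of $H$ has a fixed point in $X$. Then for all $x\in X$ and $r\geq1$, the set
\[H(x,r)=\{h\in H \mid d(x,hx)\leq r\}\]
has a fixed point in $X$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma gap}(2), any finitely many elements of $H(x,r)$ fix a common point within distance $Cr$ of $x$. Their product therefore moves $x$ by at most $2Cr$. So the group generated by the symmetric set $H(x,r)$ has a bounded orbit.
\end{proof}

The next step is the concluding argument of \cite{Mar15}.

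\begin{corollary}\label{cor measure}
Let an almost connected locally compact group $G$ act measurably on $\Delta$. If each finite subset of $G$ has a fixed point in $X$, then so does $G$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lemma cover}, countably many vertex stabilisers cover $G$, so one of them, say $G_v$, has positive measure. As $G$ is $\sigma$-compact, $G_v$ contains a set $E$ of finite positive measure. By the Steinhaus--Weil theorem \cite[Cor.~20.17]{HR79}, $EE\inv$ is a neighbourhood of $1$. Hence $G_v$ is open, and it has finite index since $G/G^0$ is compact. The orbit $Gv$ is thus finite.
\end{proof}

\subsection*{Elliptic elements}
For an automorphism $g$, put $|g|=\lim_n d(x,g^nx)/n$. The limit exists by subadditivity and is independent of $x$. Clearly $|g\inv|=|g|$ and $|g^n|=n|g|$ for $n\geq 1$, and $|gh|\leq|g|+|h|$ when $g$ and $h$ commute. Moreover (compare \cite{Bri99}),
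\begin{equation}\label{eq discrete}
|g|<\eps\ \Longrightarrow\ g\text{ is elliptic}\ \Longrightarrow\ |g|=0 .
\end{equation}
Indeed, $g$ moves the midpoint of $[x,gx]$ by at most $d(x,g^2x)/2$, an observation attributed to Monod in \cite{BF21}. By iteration, $g$ moves some point by at most $2^{-k}d(x,g^{2^k}x)$, and Lemma~\ref{lemma gap}(1) applies for large $k$.

The next lemma is due to Caprace and Marquis \cite[Thm~2.5 and its proof]{CM11}. We give a direct argument in the style of Dudley \cite{Dud61}.

\begin{lemma}\label{lemma elliptic}
Let a group $H$ act on $\Delta$, and let $g\in H$. If $g$ has $n$-th roots for arbitrarily large $n$, or if $H$ is compact, then $g$ is elliptic.
\end{lemma}
\begin{proof}
In the first case, some root $u$ of $g$ has $|u|<\eps$, and is elliptic by \eqref{eq discrete}.

In the second, let $A$ be the closure of $\langle g\rangle$ and put $a_k=1!+\dots+(k-1)!$. The compact sets $\{g^{a_k}u^{k!}\mid u\in A\}$ decrease with $k$. So there are $h,u_k\in A$ with $h=g^{a_k}u_k^{k!}$ for all $k$. Then $k!\,|u_k|\leq |h|+a_k|g|=o(k!)$, so $|u_k|=0$ for large $k$ by \eqref{eq discrete}. For these $k$ we get $a_k|g|\leq|h|$. Hence $|g|=0$.
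\end{proof}

\subsection*{The case of Borel stabilisers}
When one may restrict the action to closed subgroups, the above already suffices. We record this shortcut, although the later sections do not depend on it.

\medskip\noindent
{\bf Proof of Theorem~\ref{thm A} for actions with Borel stabilisers.}
Write $G=A_1\cdots A_N$ with each $A_i$ closed and abelian, and fix $x\in X$. Like any locally compact abelian group, $A_i$ has an open subgroup $\RR^m\times K$ with $K$ compact \cite[Thm~24.30]{HR79}. The elements of $\RR^m$ and of $K$ are elliptic by Lemma~\ref{lemma elliptic}. Finitely many commuting elliptic elements have a common fixed point: project a fixed point of the last one on the fixed set of the others. So $\RR^m\times K$ fixes a point by Corollary~\ref{cor measure}, and the subadditive function $g\mapsto d(x,gx)$ is bounded on compact subsets of $A_i$. Thus $G$ is a countable union of compact sets on which this function is bounded. By Baire's theorem, it is bounded by some $R$ on a neighbourhood $U$ of $1$.

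We finish with a circumcentre argument, as in \cite[Lem.~1.7]{BF21}. Given $n$, choose a neighbourhood $V$ of $1$ with $V^n\subseteq U$. Let $c_k$ and $r_k$ be the circumcentre and circumradius of $V^kx$. Since $r_0\leq\dots\leq r_n\leq R$, some $k<n$ satisfies $r_{k+1}^2-r_k^2\leq R^2/n$. For $g\in V$, the set $gV^kx$ has circumradius $r_k$, and lies within $r_k$ of $gc_k$ and within $r_{k+1}$ of $c_{k+1}$. By \eqref{eq CAT} with $t=1/2$, this forces $d(gc_k,c_{k+1})^2\leq 2R^2/n$. As $1\in V$, for large $n$ we get $d(c_k,gc_k)<\eps$ for all $g\in V$. So some vertex has an open stabiliser, hence a finite orbit. \hspace{\fill}$\Box$

\section{Locally elliptic actions}\label{section elliptic}

Let $\Gamma$ be a group acting on $\Delta$, generated by a finite set $S=S\inv$ containing $1$. Following \cite{BF21}, put
\[D_n(x)=\max_{g\in S^n}d(x,gx),\qquad \ell=\lim_{n}\frac{D_n(x)}{n}=\inf_{n}\frac{D_n(x)}{n}.\]
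The last equality holds by subadditivity, and $\ell$ does not depend on $x$. Theorem~\ref{thm C} is the combination of Propositions~\ref{prop sublinear} and~\ref{prop fixed} below.

\subsection*{Elliptic elements force sublinear growth}
The idea is that an almost geodesic word repeats a letter, which produces an element shifting the word along itself. Such an element has no fixed point nearby. This is a deterministic substitute for the block interchange of \cite{HIJKW26,Sch26}. Set $\eta=(100C)^{-2}$.

\begin{lemma}\label{lemma descent}
Let $f$ be a convex $1$-Lipschitz function on a $\CAT$ space, and let $n\geq2$. Let $a,b,c,o$ be points with $d(o,a)=d(o,c)\leq 2Cn$ and
\begin{align*}
d(a,b)&\leq 1, & f(a)-f(b)&\geq 1-\eta,\\
d(a,c)&\leq n, & f(a)-f(c)&\geq (1-\eta)n.
\end{align*}
Then $d(o,b)<d(o,a)$.
\end{lemma}
\begin{proof}
Let $b'\in[a,c]$ be the point with $d(a,b')=d(a,c)/n$. By convexity it satisfies the two conditions imposed on $b$. The midpoint $m$ of $[b,b']$ therefore has $d(a,m)\geq f(a)-f(m)\geq1-\eta$, while $d(a,m)^2\leq 1-d(b,b')^2/4$ by \eqref{eq CAT}. Hence $d(b,b')\leq\sqrt{8\eta}<1/(32C)$.

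On the other hand $d(a,c)\geq n/2$, so \eqref{eq CAT} with $t=1/n$ gives $d(o,b')^2\leq d(o,a)^2-n/8$. Since $d(o,a)\leq 2Cn$, it follows that $d(o,b')\leq d(o,a)-1/(32C)$.
\end{proof}

\begin{proposition}\label{prop sublinear}
If the action of $\Gamma$ is locally elliptic, then $\ell=0$.
\end{proposition}
\begin{proof}
Suppose that $\ell>0$. Choose $m$ with $D_m(x)\geq1$ and $m\ell\geq(1-\eta/8)D_m(x)$. Divide the metric by $D_m(x)$; Lemma~\ref{lemma gap}(2) remains true with the same $C$. Let $T=S^m$ and $N>4|T|$. Since $D_{mN}(x)\geq mN\ell$, there are $t_1,\dots,t_N\in T$ such that the points $x_i=t_1\cdots t_ix$ satisfy
\[d(x_{i-1},x_i)\leq1,\qquad d(x_0,x_N)\geq(1-\eta/8)N .\]
Put $f_+=d(\cdot,x_N)$ and $f_-=d(\cdot,x_0)$, and define
\[\delta_i=\bigl(1-f_+(x_{i-1})+f_+(x_i)\bigr)+\bigl(1-f_-(x_i)+f_-(x_{i-1})\bigr).\]
Both brackets are non-negative, and $\sum_{i=1}^N\delta_i=2N-2d(x_0,x_N)\leq\eta N/4$.

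Call $i$ \emph{good} if the mean of $\delta_i,\dots,\delta_j$ is at most $\eta/2$ whenever $i\leq j\leq N$. Proceeding from left to right, as in the rising sun lemma, we cover the other indices by disjoint intervals on which the mean exceeds $\eta/2$. These intervals have total length at most $N/2$. So more than $2|T|$ indices are good, and three of them carry the same letter. In particular there are good indices $i,j$ with $t_i=t_j$ and $n=j-i\geq2$. They satisfy
\[\delta_i\leq\eta,\qquad\delta_j\leq\eta,\qquad\delta_i+\dots+\delta_j\leq\eta n .\]

The element $h=(t_1\cdots t_j)(t_1\cdots t_i)\inv$ maps $x_i$ to $x_j$ and $x_{i-1}$ to $x_{j-1}$. It is elliptic, so by Lemma~\ref{lemma gap}(2) it fixes a point $o$ with $d(o,x_i)\leq Cn$. Then
\[d(o,x_i)=d(o,x_j)\leq 2Cn,\qquad d(o,x_{i-1})=d(o,x_{j-1})\leq 2Cn.\]
Apply Lemma~\ref{lemma descent} to $f_+$ with $(a,b,c)=(x_{i-1},x_i,x_{j-1})$, and to $f_-$ with $(a,b,c)=(x_j,x_{j-1},x_i)$. We obtain the contradiction
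\[d(o,x_i)<d(o,x_{i-1})=d(o,x_{j-1})<d(o,x_j)=d(o,x_i).\qedhere\]
\end{proof}

\subsection*{Sublinear growth forces a fixed point}
We need two simple properties of Davis realizations. Fix a non-principal ultrafilter $\omega$ on $\NN$.

\begin{lemma}\label{lemma Davis}
\begin{itemize}
\item[(1)] Every non-empty convex set $Y\subseteq X$ contains a point $y$ such that some ball of $Y$ about $y$ is a Euclidean ball with centre $y$, lying in a simplex. In particular, flats in $X$ have dimension at most $|I|$.
\item[(2)] For any points $x_j\in X$, the ultralimit $X_\omega=\lim_\omega(X,x_j)$ is the Davis realization of a building of type $(W,I)$. An automorphism $g$ of $\Delta$ with $\sup_j d(x_j,gx_j)<\infty$ induces an automorphism of this building.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $\sigma$ be an open simplex of largest dimension meeting $Y$. Then $Y\cap\sigma$ consists of the points of $Y$ at which $\beta_v>0$ for all vertices $v$ of $\sigma$, so it is open in $Y$. It is also a convex subset of a Euclidean space. Take $y$ in its relative interior.

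(2) Recall that $X$ is a union of copies of a finite complex $K$, one for each chamber. Write $[c,p]$ for the point $p\in K$ in the chamber $c$. Computing in an apartment, we see that $d([c,p],[c',p'])$ depends only on $p$, $p'$ and the Weyl distance $w$ from $c$ to $c'$, and that it tends to infinity with the length of $w$.

Let $\Delta_\omega$ be the set of sequences of chambers $(c_j)$ at bounded distance from $(x_j)$, modulo equality for $\omega$-almost all $j$. The Weyl distance between two such sequences takes finitely many values, so it is $\omega$-almost everywhere constant. With this $W$-valued distance, $\Delta_\omega$ inherits the axioms of a building \cite[Def.~5.1]{AB08} term by term. The map $[(c_j),p]\mapsto([c_j,p])_j$ from its Davis realization to $X_\omega$ preserves distances, and it is onto because $K$ is compact. Finally, $g$ acts by $(c_j)\mapsto(gc_j)$.
\end{proof}

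For isometries of a Euclidean space, the following statement is proved in \cite{BF21}. The splitting argument in Claim~1 is adapted from \cite[Lem.~2.1--2.2]{HIJKW26}.

\begin{proposition}\label{prop fixed}
If $\ell=0$, then $\Gamma$ fixes a point of $X$.
\end{proposition}
\begin{proof}
Suppose not. Consider all actions of $\Gamma$ on buildings of type $(W,I)$ that have $\ell=0$ and no fixed point. In their realizations, consider the non-empty closed convex invariant subsets that split as $Y\times\RR^k$, with $\Gamma$ acting on the first factor only. The value $k=0$ occurs, and $k\leq|I|$ by Lemma~\ref{lemma Davis}(1). We may thus choose $Y\times\RR^k\subseteq X$ with $k$ maximal. Identify $Y$ with $Y\times\{0\}$, fix $x\in Y$, and let $\FFF$ be the family of non-empty closed convex invariant subsets of $Y$.

\medskip\noindent
\underline{Claim 1}: \emph{The family $\FFF$ has a minimal element.}

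\medskip\noindent
Suppose first that $d(x,Y_j)\to\infty$ for some $Y_j\in\FFF$. Let $p_j$ be the projection of $x$ on $Y_j$, and let $x_j$ be the midpoint of $[x,p_j]$. Projection on $Y_j$ is equivariant and $1$-Lipschitz, so each $g\in\Gamma$ moves every point of $[x,p_j]$ by at most $d(x,gx)$. Hence $\Gamma$ acts on $X_\omega=\lim_\omega(X,x_j)$, again with $\ell=0$. It has no fixed point there, since otherwise $S$ would move some point of $X$ by less than $\eps$ and would fix a vertex.

The space $X_\omega$ contains $Y_\omega\times\RR^k$, where $Y_\omega=\lim_\omega(Y,x_j)$. The segments $[x,p_j]$ converge to a line in $Y_\omega$ along which each $g\in\Gamma$ has bounded displacement. The union of the lines of $Y_\omega$ parallel to it is closed, convex and invariant, and splits as $Y'\times\RR$ \cite[II.2.14]{BH99}. The group $\Gamma$ preserves this splitting and acts on $\RR$ by translations, which are trivial because $\ell=0$. In view of Lemma~\ref{lemma Davis}(2), the set $Y'\times\RR^{k+1}$ contradicts the maximality of $k$.

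So the members of $\FFF$ are at bounded distance from $x$. If $p$ and $p'$ are the projections of $x$ on two members $Z\supseteq Z'$, then $d(p,p')^2\leq d(x,p')^2-d(x,p)^2$. The projections of $x$ on the members of a chain therefore form a Cauchy net, whose limit lies in all of them. Zorn's lemma proves the claim.

\medskip
Let $Z\in\FFF$ be minimal, and choose $y\in Z$ as in Lemma~\ref{lemma Davis}(1).

\medskip\noindent
\underline{Claim 2}: \emph{There are $m\geq1$ and $\rho>0$ such that $D_{n+m}(y)\geq D_n(y)+\rho$ for all $n$.}

\medskip\noindent
Since $Z$ is not a point, the Euclidean ball $B\subseteq Z$ about $y$ has positive dimension. Let $K_m$ be the convex hull of $S^my$. The increasing union $\bigcup_m K_m$ is convex and invariant, hence dense in $Z$. It thus contains the vertices of a simplex in $B$, of the same dimension as $B$, with $y$ in its interior. So some $K_m$ contains a closed Euclidean ball of $Z$ about $y$, of radius $\rho>0$.

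Let $g\in S^n$ and $z=g\inv y\in Z$. Prolong $[z,y]$ straight through $y$ to the boundary of this ball (in any direction if $z=y$). As local geodesics are geodesics, we reach a point of $K_m$ at distance $d(z,y)+\rho$ from $z$. Balls being convex, some $u\in S^m$ satisfies $d(z,uy)\geq d(z,y)+\rho$, that is, $d(y,guy)\geq d(y,gy)+\rho$. This proves the claim.

\medskip
Claim~2 gives $\ell\geq\rho/m>0$, a contradiction.
\end{proof}

\section{The proof of Theorems~\ref{thm A} and~\ref{thm B} concluded}\label{section conclusion}

Call an element of a Lie group an {\bf exponential} if it lies on a one-parameter subgroup. Every element of a connected abelian Lie group is one. We shall use three classical facts.
\begin{itemize}
\item[(a)] An almost connected locally compact group $G$ has a compact normal subgroup $N$ such that $G/N$ is a Lie group with finitely many components \cite[Thm~4.6]{MZ55}.
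\item[(b)] The centre of a connected Lie group lies in a connected abelian Lie subgroup \cite[Ch.~XVI, Thm~1.2]{Hoc65}, and so consists of exponentials.
\item[(c)] In a connected semisimple Lie group $L$ with trivial centre, every element has a positive power which is an exponential. Indeed, $L=\Aut(\Lie(L))^0$, and the Zariski closure of a cyclic subgroup of $\Aut(\Lie(L))$ is an abelian Lie group with finitely many components.
\end{itemize}

\begin{proposition}\label{prop locally elliptic}
Every action of an almost connected locally compact group $G$ on $\Delta$ is locally elliptic.
\end{proposition}
\begin{proof}
Let $\pi\colon G\to G/N$ be the quotient map given by (a). Call a closed normal subgroup $M\supseteq N$ \emph{admissible} if all its elements are elliptic. By Lemma~\ref{lemma elliptic}, $N$ is admissible.

\medskip\noindent
\underline{Claim}: \emph{If $M$ is admissible and $gM$ is an exponential in $G/M$, then $g$ is elliptic.}

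\medskip\noindent
Choose $\xi\in\Lie(G/N)$ such that $\exp\xi$ maps to $gM$. The non-empty compact sets $\{u^{k!}\mid\pi(u)=\exp(\xi/k!)\}$ decrease with $k$, so they have a common element $h\in gM$. By Lemma~\ref{lemma elliptic}, $h$ fixes a point $x$. Choose $r\geq 1$ with $gh\inv\in M(x,r)$. The set $M(x,r)$ is normalised by $h$, and its fixed set is non-empty by Theorem~\ref{thm C} and Lemma~\ref{lemma cover}. The projection of $x$ on this fixed set is fixed by $h$ and by $gh\inv$, hence by $g$. This proves the claim.

\medskip
Now choose $M$ admissible with $\dim G/M$ minimal, and let $L=(G/M)^0$. If the radical of $L$ were non-trivial, the last non-trivial term of its closed derived series would be connected, abelian and normal in $G/M$. Its preimage in $G$ would be admissible by the claim, contrary to minimality. So $L$ is semisimple. By (b) and the claim, we may replace $M$ by the preimage of the centre of $L$, after which $L$ has trivial centre. By (c) and the claim, every $g\in G$ now has an elliptic positive power. Thus $|g|=0$, and $g$ is elliptic by \eqref{eq discrete}.
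\end{proof}

\noindent
{\bf Proof of Theorems~\ref{thm A} and~\ref{thm B}.}
Let an almost connected locally compact group $G$ act measurably on $\Delta$. By Proposition~\ref{prop locally elliptic} and Theorem~\ref{thm C}, each finite subset of $G$ has a fixed point in $X$. By Corollary~\ref{cor measure}, $G$ fixes a point of $X$, and therefore stabilises a spherical residue. \hspace{\fill}$\Box$

\end{document}
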